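\documentclass[a4paper,11pt,openany]{book}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{corol}{Corollary}
\newtheorem{thmabc}{Theorem}
\renewcommand{\thethmabc}{\Alph{thmabc}}
\newcommand{\M}{\mathbf M}
\newcommand{\E}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cB}{\mathcal B}
\newcommand{\dd}{\mathbf d}
\newcommand{\vt}{\vartheta}
\newcommand{\av}[1]{\langle #1\rangle}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{\bfseries COMPLETE ASYMPTOTIC EXPANSIONS\\ IN THE ERD\H OS--TUR\'AN LAW}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\chapter*{Introduction}

\section*{Actuality}
The order of a permutation is the least common multiple of its cycle lengths. Likewise, the degree of the splitting field of a polynomial over a finite field is the least common multiple of the degrees of its prime factors. For a random object of size $n$ the logarithm of either quantity is asymptotically normal. The rate is only $(\log n)^{-1/2}$, so the correction terms matter. Zacharovas \cite{Z} found the first of them, and as far as we know no further term has been obtained. The known proofs replace the least common multiple by the product and count the fluctuation of their ratio as an error. This fluctuation already enters the second correction term.

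\section*{Aims and problems}
We prove an Edgeworth expansion of arbitrary length for the logarithm of the order, with a remainder of the exact order of magnitude. It covers the three settings of \cite{Z}: the group $S_n$, its subset $S_n^{(k)}$ of $k$-th powers, and random polynomials. For permutations it holds for every Ewens parameter, in intervals as short as a negative power of $n$, and for all large deviations on the scale $\log^2n$.

\section*{Methods}
We study the complex moments of the order. Near the real axis we expand in powers of the centred logarithm of the ratio of the product to the least common multiple. The terms are moments of a Poisson process with complex intensity, and we bound all of them. Far from the real axis we join the cycles in pairs and fix the total length of each pair and the small prime factors of each length. A sieve argument shows that enough randomness remains.

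Several tools are borrowed. The comparison of the order with the product goes back to \cite{ET}; we use it in the form of \cite{BT}. The sum over the zeros of $\zeta$ is evaluated as in \cite{Z}. The Hankel contour is that of singularity analysis \cite{FS}. Poisson upper bounds like (\ref{poisson}) are standard (see \cite{F}), and Lemma~\ref{sieve} is a variant of the fundamental lemma of Kubilius. The passage from complex moments to deviations is Cram\'er's method, as in \cite{FMN}.

\section*{Novelty}
Our results sharpen and extend Theorems 3, 5 and 7 of \cite{Z}. The closest later work is that of Storm and Zeindler \cite{SZ}. For a class of measures containing the Ewens measures they proved a local limit theorem on the scale $\log^{4/3}n$, large deviation estimates and, under an additional moment condition, a precise deviation estimate. For the Ewens measures we reach the scale $n^{-c}$ and obtain precise large deviations without any additional condition. Yakymiv \cite{Y} extended the central limit theorem to other cycle weights. Beker \cite{B} studied the probabilities of individual orders, which is a different question.

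\section*{Results}
Fix $\theta>0$ and an integer $k\ge1$. Let $\omega(\sigma)$ be the number of cycles of $\sigma\in S_n$ and $O_n(\sigma)$ its order. Let $\nu_n$ be the probability measure on $S_n^{(k)}=\{x^k:x\in S_n\}$ proportional to $\theta^{\omega(\sigma)}$, and let $\M$ denote the mean. For $k=1$ this is the Ewens measure, and for $\theta=1$ it is uniform. With Euler's function $\varphi$, put
$$
X=\log O_n,\quad L=\log n,\quad \ell=\log\log n,\quad
\vt=\theta\,\frac{\varphi(k)}k,\quad \beta_k=\sum_{p\mid k}\frac{\log p}{p-1}.
$$
We write $\Phi$ for the standard normal distribution function and $H_m=(-1)^m\Phi^{(m+1)}/\Phi'$ for the Hermite polynomials.

For $k=\theta=1$ Erd\H os and Tur\'an \cite{ET} proved that $(X-L^2/2)/\sqrt{L^3/3}$ is asymptotically normal. Nicolas \cite{N} estimated the rate, and Barbour and Tavar\'e \cite{BT} obtained $O(L^{-1/2})$ with a corrected centring. The sharpest known statement is the following.

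\begin{thmabc}[{\cite[Theorem 3]{Z}}]\label{A}
For $k=\theta=1$,
$$
\sup_x\Bigl|\nu_n\Bigl(\frac{X-\M X}{\sqrt{L^3/3}}<x\Bigr)-\Phi(x)
+\frac{\sqrt3}{8\sqrt L}H_2(x)\Phi'(x)\Bigr|\ll\Bigl(\frac\ell L\Bigr)^{2/3}.
$$
\end{thmabc}

For real $u$ let $\nu_{n,u}$ be the probability measure proportional to $O_n^{u/L}\nu_n$, so that $\nu_{n,0}=\nu_n$. Put $\kappa_0(u)=\log\M O_n^{u/L}$. The cumulants of $X$ under $\nu_{n,u}$ are $\kappa_r=\kappa_r(u)=L^r\kappa_0^{(r)}(u)$. Let $\widehat X=(X-\kappa_1)/\sqrt{\kappa_2}$ and $\bar\kappa_r=\kappa_r/\kappa_2^{r/2}$. The Edgeworth sum of length $N$ is
$$
G_N(x)=\Phi(x)-\Phi'(x)\sum H_{3j_1+4j_2+\dots+(N+2)j_N-1}(x)
\prod_{r=1}^N\frac1{j_r!}\Bigl(\frac{\bar\kappa_{r+2}}{(r+2)!}\Bigr)^{j_r},
$$
where the sum is over integers $j_r\ge0$ with $1\le j_1+2j_2+\dots+Nj_N\le N$.

\begin{thm}\label{main}
For every $U>0$ there is $c>0$ with the following property. For each fixed $N\ge0$, uniformly in $|u|\le U$ and in all intervals $J\subset\mathbb R$, bounded or not,
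\begin{equation}\label{edge}
\nu_{n,u}(\widehat X\in J)=\int_JdG_N+O\Bigl(\frac{\min(1,|J|)}{L^{(N+1)/2}}+n^{-c}\Bigr).
\end{equation}
Moreover, $\sup_x|\nu_{n,u}(\widehat X<x)-G_N(x)|\asymp L^{-(N+1)/2}$.
\end{thm}

Some power of $n$ must be present in (\ref{edge}), since for $k=1$ the $n$-cycles give $\nu_n(X=L)\gg n^{-\theta}$.

To describe the cumulants, put
$$
g(z)=\frac{e^z-1}z=\int_0^1e^{zx}\,dx,\qquad \lambda(z)=\vt Lg(z),\qquad
Z(x)=\sum_\rho\Gamma(-\rho)x^\rho,
$$
where $\rho$ runs over the nontrivial zeros of $\zeta$, with multiplicity. With Euler's constant $\gamma$, define
$$
\Psi_n(z)=\vt L(g(z)-1)-\vt(e^z-1)\bigl(\log\lambda(z)+\gamma-1-\beta_k\bigr)
+\log\frac{\Gamma(\vt)}{\Gamma(\vt e^z)}+\frac zLZ(\lambda(z)).
$$

\begin{thm}\label{cum}
For each fixed $r\ge0$, uniformly in $|u|\le U$,
$$
\kappa_r(u)=L^r\Psi_n^{(r)}(u)+O(\ell^2L^{r-1}).
$$
In particular, $\kappa_r(u)=\vt g^{(r)}(u)L^{r+1}+O(\ell L^r)$ for $r\ge1$. The variance of $X$ under $\nu_n$ is $\frac13\vt L^3-\vt B_nL^2+O(\ell^2L)$, where, with $\psi=\Gamma'/\Gamma$,
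$$
B_n=\log(\vt L)+\gamma-\beta_k+\psi(\vt)+\vt\psi'(\vt)-Z'(\vt L).
$$
\end{thm}

For $r=1$, $u=0$, $\theta=1$ this is the formula for the mean in \cite[Theorems 4 and 8]{Z}. For the uniform measure on $S_n$ we have $B_n=\ell+\pi^2/6+\sum_\rho\Gamma(1-\rho)L^{\rho-1}$.

\begin{corol}\label{second}
Uniformly in $x$,
\begin{multline}\label{two}
\nu_n\Bigl(\frac{X-\M X}{\sqrt{\vt L^3/3}}<x\Bigr)=\Phi(x)-\frac{\sqrt3}{8\sqrt{\vt L}}H_2(x)\Phi'(x)\\
+\Bigl(\frac{3B_n}2x-\frac{3H_3(x)}{40\vt}-\frac{3H_5(x)}{128\vt}\Bigr)\frac{\Phi'(x)}L+O\Bigl(\frac\ell{L^{3/2}}\Bigr).
\end{multline}
The supremum in Theorem~\ref{A} equals $\dfrac3{2\sqrt{2\pi e}}\,\dfrac{\log\log n}{\log n}+O\Bigl(\dfrac1{\log n}\Bigr)$.
\end{corol}

For $k>1$ the first correction printed in \cite[Theorem 7]{Z} contains an additional constant $C_0$. It comes from the centring at $\vt L^2/2$ used in the proof there, and disappears when one centres at the mean.

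\begin{corol}\label{rh}
The Riemann hypothesis is equivalent to the statement that (\ref{two}), with $Z'(\vt L)$ omitted from $B_n$, holds with remainder $O(L^{-3/2+\varepsilon})$ for every $\varepsilon>0$.
\end{corol}

For $a>0$ let $u$ be the unique real root of $\vt g'(u)=a$; it has the sign of $a-\vt/2$. Let $p_n(a)$ be $\nu_n(X\ge aL^2)$ if $u\ge0$ and $\nu_n(X\le aL^2)$ if $u<0$.

\begin{thm}\label{ld}
Put $t=|u|\sqrt{\kappa_2}/L$ and $x_0=(aL^2-\kappa_1)/\sqrt{\kappa_2}$. For each fixed $N$, uniformly for $a$ in compact subsets of $(0,\infty)$,
$$
p_n(a)=\bigl(1+O(L^{-(N+1)/2})\bigr)\,e^{\kappa_0(u)-uaL}\int_0^\infty e^{-ty}G_N'(x_0\pm y)\,dy,
$$
with the plus sign for $u\ge0$. If $a$ also stays away from $\vt/2$, then
$$
p_n(a)=\frac{e^{\Psi_n(u)-uaL}}{|u|\sqrt{2\pi\vt g''(u)L}}\Bigl(1+O\Bigl(\frac{\ell^2}L\Bigr)\Bigr).
$$
\end{thm}

Since $Z(x)=o(x)$, for fixed $a\ne\vt/2$ the last expression is asymptotic to an explicit constant times $n^{-ua+\vt(g(u)-1)}(\log n)^{-1/2-\vt(e^u-1)}$.

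Finally, let $f$ be a uniformly distributed monic polynomial of degree $n$ over a finite field, and let $O(f)$ be the degree of its splitting field.

\begin{thm}\label{poly}
One can couple $f$ with a uniform $\sigma\in S_n$ so that $O(f)\ne O_n(\sigma)$ has probability $O(e^{-c\sqrt L})$. The cumulants of any fixed order of $\log O(f)$ and $\log O_n$ differ by $O(e^{-c\sqrt L})$. Both estimates are uniform in the field.
\end{thm}

Thus Theorems~\ref{main} and~\ref{cum} and both corollaries hold for $\log O(f)$, with $k=\theta=1$, $u=0$ and $e^{-c\sqrt L}$ in place of $n^{-c}$. No term of the expansion depends on the field.

\chapter{Mean values on $S_n^{(k)}$}

Throughout, $n$ is large, $q$ is a prime power, $\Lambda$ is the von Mangoldt function, and $\chi$ is the indicator of the integers coprime to $k$. We write
$$
z=u+iv,\quad s=z/L,\quad |u|\le U,\quad \cN=n^{\vt g(u)-1},\quad \cR=\{z:|u|\le U,\ |v|\le1/2\}.
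$$
Since $U$ is arbitrary, we may enlarge it when applying Cauchy's estimates. The positive constants $c<1$ and $C$ depend on $k,\theta,U$ and may change from line to line. Implied constants, and the threshold for $n$, may also depend on the other fixed parameters. We use $\sum_{q\le x}\Lambda(q)\ll x$ and $\sum_{q\le x}\Lambda(q)/q\ll\log x$ without comment.

\section{Cycle types}
A \emph{type} $b=(b_m)_{m\ge1}$ is a finite multiset having $b_m$ parts equal to $m$. Let $|b|$, $\omega(b)$ and $O(b)$ be the sum, the number and the least common multiple of its parts. Put
$$
W(b)=\prod_m\frac{(\theta/m)^{b_m}}{b_m!},\quad Y=\sum_mb_m\log m,\quad
D_q=\sum_{q\mid m}b_m,\quad I_q=1[D_q=0].
$$
Then
$$
\Delta:=Y-\log O=\sum_q\Lambda(q)(D_q-1+I_q).
$$
Adding a part $m\le n$ increases $\Delta$ by $\log\gcd(m,O(b))\in[0,L]$.

By the criterion of Mineev and Pavlov (see \cite[Section 3.1]{Z}), a permutation is a $k$-th power if and only if, for each $m$, the number of its $m$-cycles is divisible by the largest divisor of $k$ composed of primes dividing $m$. So the type of a $k$-th power splits uniquely as $b+\xi$. The \emph{regular} type $b$ is an arbitrary type with parts coprime to $k$. The \emph{singular} type $\xi$ has no such parts and satisfies the divisibility condition; in particular, no $\xi_m$ equals $1$. For $k=1$ only $\xi=0$ occurs. From now on $b$ is regular and $\xi$ is singular. By Cauchy's formula for the size of a conjugacy class,
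$$
\M O_n^s=\frac{\Sigma(z)}{\Sigma(0)},\qquad
\Sigma(z)=\sum_{|b|+|\xi|=n}W(b)W(\xi)\,O(b+\xi)^s .
$$

\begin{lem}\label{sing}
For fixed $R\ge1$ we have $\sum_{|\xi|=j}W(\xi)R^{\omega(\xi)}\ll(j+1)^{-2}$.
\end{lem}

\begin{proof}
(For $\theta=R=1$ compare \cite[Section 3.1]{Z}.) The generating function is majorized coefficientwise by $\exp\sum_{j}a_jx^j$, where
$$
a_j=\sum_{mi=j,\ i\ge2}\frac{(\theta R/m)^i}{i!}\le\frac1{j^2}\sum_i\frac{i^2(\theta R)^i}{i!}.
$$
The norm $\sup_j(j+1)^2|a_j|$ of a power series is submultiplicative up to an absolute constant. Hence the exponential also has finite norm.
\end{proof}

For a function $F$ of regular types put
$$
\av F_j=\sum_{|b|=j}W(b)e^{uY(b)/L}F(b),
$$
and let $\omega^*$ be the number of parts that are at least $\sqrt n$.

\begin{lem}\label{upper}
For $0\le j\le n$,
$$
\text{\rm(i)}\quad \av1_j\ll\cN\Bigl(\frac n{j+1}\Bigr)^{1-c},\qquad
\text{\rm(ii)}\quad \av{e^{2U\Delta/L}}_j\ll L^C\cN\frac n{j+1}.
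$$
For $n/2\le j\le n$, $P\ge2$ and $0\le a\le1$,
$$
\text{\rm(iii)}\quad \av{1[D_q\ge2\text{ for some }q>P]}_j\ll L^2(P^{-1}+n^{-c})\cN,\qquad
\text{\rm(iv)}\quad \av{e^{-a\omega^*}}_j\ll n^{-ca}\cN .
$$
\end{lem}

\begin{proof}
Put $w_m=\theta\chi(m)m^{u/L}$, so that $w_m\asymp\chi(m)$ for $m\le n$. Let $e_m$ be the type with the single part $m$. From $j=\sum mb_m$ we get $j\av F_j=\sum_{m\le j}w_m\av{F(\cdot+e_m)}_{j-m}$. Also
$$
\sum_{m\le j}\frac{w_m}m\le\vt Lg(u)-c\log\frac nj+O(1).
$$
Hence, for $F\ge0$ and $1\le j\le n$,
\begin{equation}\label{poisson}
\av F_j\ll\cN(n/j)^{1-c}\ \M\max_{m\le n}F(\mathbf b+e_m),
\end{equation}
where $\mathbf b$ has independent Poisson components with means $w_m/m$, $m\le j$. This gives (i), the case $j=0$ being trivial. It also gives (iv), because $\omega^*(\mathbf b)$ is Poisson with mean $\gg L$.

For (ii) it suffices, by the monotonicity of $\Delta$, to prove $\M e^{2U\Delta(\mathbf b)/L}\ll L^C$ when $j=n$. Then $\mathbf b$ consists of $K$ independent parts $m_1,\dots,m_K$, where $K$ is Poisson with mean $\asymp L$. Each part is divisible by $q$ with probability $O(1/q)$. As $\Delta\le KL$, the event $K>L^2$ contributes $O(1)$. Let $K\le L^2$, and let $M$ be the least common multiple of $m_1,\dots,m_{i-1}$. Given these parts, the mean of $\log\gcd(m_i,M)$ is
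$$
\ll\sum_{q\mid M}\frac{\Lambda(q)}q\le\sum_{q\le L^3}\frac{\Lambda(q)}q+\frac{\log M}{L^3}\ll\ell .
$$
So the conditional mean of $\gcd(m_i,M)^{2U/L}$ is $1+O(\ell/L)$. The event $K\le L^2$ therefore contributes at most $\M e^{CK\ell/L}\ll L^C$.

For (iii), collect the terms with $m+m'=N$ in the following sum and use (i):
$$
\av{D_q(D_q-1)}_j=\sum_{\substack{q\mid m,\ q\mid m'\\ m+m'\le j}}\frac{w_mw_{m'}}{mm'}\av1_{j-m-m'}
\ll\sum_{N\le j,\ q\mid N}\frac L{qN}\av1_{j-N}
\ll\Bigl(\frac{L^2}{q^2}+\frac L{qn^c}\Bigr)\cN .
$$
The last term accounts for the largest $N$. Now sum over $P<q\le n$.
\end{proof}

We have $\log O(b+\xi)=Y(b)-\Delta_\xi(b)$, where $\Delta_\xi=\Delta-\sum_{q\mid O(\xi)}\Lambda(q)I_q$. For $|\xi|\le P$ define the truncation
$$
\Delta^P_\xi=\sum_{q\le P}\Lambda(q)(D_q-1+I_q)-\sum_{q\mid O(\xi)}\Lambda(q)I_q .
$$
It depends only on the numbers $D_q$ with $q\le P$.

\begin{lem}\label{trunc}
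Uniformly in $2\le P\le\sqrt n$ and in all real $v$,
$$
\Sigma(z)=\sum_{|\xi|\le P}W(\xi)\av{e^{ivY/L-s\Delta^P_\xi}}_{n-|\xi|}+O\bigl(L^C(P^{-1/2}+n^{-c})\cN\bigr).
$$
\end{lem}

\begin{proof}
Both $|\Delta_\xi|$ and $|\Delta_\xi^P|$ are at most $\Delta+\omega(\xi)L$. By Lemmas~\ref{sing} and~\ref{upper}(ii), the terms with $|\xi|>P$ contribute
$$
\ll L^C\cN\sum_{P<i\le n}\frac n{i^2(n-i+1)}\ll L^C\cN/P .
$$
In the other terms $\Delta_\xi=\Delta_\xi^P$ unless $D_q\ge2$ for some $q>P$. Apply the Cauchy--Schwarz inequality and Lemma~\ref{upper}(ii),(iii), and sum over $\xi$ by Lemma~\ref{sing}.
\end{proof}

\section{A mean value theorem}
In the rest of this chapter $P=L^B$, where $B\ge2$ is fixed. Let $A_d$ be the set of positive multiples of $d$ that are coprime to $k$. The sets $A_q$, $q\le P$, generate a finite algebra of subsets of $A_1$. Let $\mu$ be a complex measure on it. If $F$ depends only on the numbers $n_\alpha$ of parts lying in the atoms $\alpha$, and grows at most exponentially, put
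$$
\E_\mu F=e^{-\mu(A_1)}\sum_{(n_\alpha)}F\prod_\alpha\frac{\mu(\alpha)^{n_\alpha}}{n_\alpha!}.
$$
This is the mean for a Poisson process of complex intensity $\mu$. For measurable $f$,
\begin{equation}\label{lap}
\E_\mu\Bigl(F\prod_mf(m)^{b_m}\Bigr)=\exp\Bigl(\int(f-1)\,d\mu\Bigr)\,\E_{f\mu}F .
\end{equation}
Let $\dd$ be the natural density relative to $A_1$, so that $\dd(A_d)=1/d$ for $(d,k)=1$. Put
$$
\mu_z(\{m\})=\theta\chi(m)m^{s-1}e^{-m/n},\qquad M(z)=\E_{\mu_z}\Delta_0^P .
$$
On $\cR$ the function $\lambda=\lambda(z)$ satisfies $|\lambda|\asymp L$ and $|\arg\lambda|\le1/2$.

\begin{lem}\label{mu}
Let $z\in\cR$. If $(d,k)=1$ and $d$ is at most a fixed power of $L$, then $\mu_z(A_d)=(\lambda+O(\log2d))/d$. Moreover,
\begin{align*}
\mu_z(A_1)&=\lambda-\vt\gamma(e^z-1)+\vt\beta_k+O(1/L),\\
M(z)&=\lambda(\log\lambda-1-\beta_k)-Z(\lambda)+O(\ell^2).
\end{align*}
\end{lem}

\begin{proof}
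Let $\zeta_k(t)=\zeta(t)\prod_{p\mid k}(1-p^{-t})$. Insert the Mellin integral for $e^{-m/n}$ and move its contour to the line with real part $-1/2$. This gives
$$
d\,\mu_z(A_d)=\vt\Gamma(s)n^s+\theta d^s\zeta_k(1-s)+O(\sqrt{d/n}).
$$
Here $\Gamma(s)=1/s-\gamma+O(|s|)$ and $\theta\zeta_k(1-s)=\vt(-1/s+\gamma+\beta_k)+O(|s|)$. The first two claims follow.

Put $\phi(x)=e^{-x}-1+x$. In the right half-plane $|\phi'|\le2$ and $\phi(x)\ll|x|^2$. Hence
$$
M(z)=\sum_{q\le P}\chi(q)\Lambda(q)\phi(\mu_z(A_q))=\sum_q\chi(q)\Lambda(q)\phi(\lambda/q)+O(\ell^2).
$$
The terms with $(q,k)>1$ would contribute $\beta_k\lambda+O(\ell)$. Finally, as in \cite[proof of Theorem~6]{Z},
$$
\sum_q\Lambda(q)\phi(\lambda/q)=-\frac1{2\pi i}\int_{\Re t=3/2}\frac{\zeta'(t)}{\zeta(t)}\Gamma(-t)\lambda^t\,dt
=\lambda(\log\lambda-1)-Z(\lambda)+O(1),
$$
by moving the contour to $\Re t=-1/2$. Complex $\lambda$ is allowed because the factor $e^{-\pi|\Im t|/2}$ in Stirling's formula outweighs $e^{|\Im t|/2}$.
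\end{proof}

Put $T=e^{\ell^2}$. Let $\cH$ be the contour that runs from $-T$ along the lower side of the negative axis, around the unit circle, and back to $-T$ along the upper side. In the plane cut along the negative axis put
$$
y=y(w)=\vt\,\Gamma(s)n^s(w^{-s}-1).
$$
This is holomorphic in $z\in\cR$. For $1\le|w|\le2T$,
\begin{equation}\label{y}
y(w)=-\vt e^z\log w+O\bigl((1+|\log w|^2)/L\bigr).
\end{equation}

\begin{lem}\label{contour}
Let $F$ be a product of a bounded number of the functions $D_q$, $I_q$ with $q\le P$. If $|v|\le L^{-1/4}$ and $n-P\le j\le n$, then
$$
\av{e^{ivY/L}F}_j=\frac{e^{\mu_z(A_1)}}{2\pi in}\int_{\cH}e^{w+y}\,\E_{\mu_z+y\dd}F\,dw+O(\cN e^{-c\ell^2}).
$$
\end{lem}

\begin{proof}
It suffices to treat $\prod_ix_i^{D_{q_i}}$ in place of $F$, where each $x_i$ is either $0$ or satisfies $|x_i-1|=1/L$, and $0^0=1$. Indeed, $I_q=0^{D_q}$, and differentiation at $x_i=1$ by Cauchy's formula costs only a factor $L$. This function is $\prod_mf(m)^{b_m}$ with $f(m)=\chi(m)\prod_{i:\,q_i\mid m}x_i$. The function $f$ has a period $Q=L^{O(1)}$, and each of its values is $0$ or $1+O(1/L)$. The left side of the assertion equals
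$$
\frac1{2\pi in}\int_{1-i\pi n}^{1+i\pi n}e^{jw/n+E(w)}\,dw,\qquad
E(w)=\theta\sum_mf(m)m^{s-1}e^{-mw/n}.
$$
On the whole line $|e^{E(w)}|\ll e^{\mu_u(A_1)}\ll n\cN$.

\emph{The part $|\Im w|\ge T$.} Put $\tau=\Im w/n$ and $\mathcal M=\{n/T<m\le n:\ m\equiv1\bmod k\}$. We claim that
$$
\sum_{m\in\mathcal M}\frac{1-\cos m\tau}m\gg\ell^2 .
$$
Write $\tau=2\pi a/k+\varepsilon$ with an integer $a$ and $|\varepsilon|\le\pi/k$. By partial summation, the terms of $\sum_{\mathcal M}\cos(m\tau)/m$ with $m|\varepsilon|>1$ have sum $O(1)$. Terms with $m|\varepsilon|\le1$ occur only if $|\varepsilon|<T/n$, which forces $k\nmid a$. For them $\cos m\tau=\cos(2\pi a/k)+O(m|\varepsilon|)$. The claim follows.

For $m\in\mathcal M$ we have $\Re\bigl(f(m)m^{iv/L}e^{-im\tau}\bigr)\le\frac12(1+\cos m\tau)+O(L^{-1/4})$. Estimating the other terms of $E(w)$ trivially, we obtain
\begin{equation}\label{minor}
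|e^{E(w)}|\ll n\cN e^{-c\ell^2}\qquad(T\le|\Im w|\le\pi n).
\end{equation}
The sequence $m^se^{-m/n}$ has total variation $O(1)$. Partial summation in each class modulo $Q$ gives $nE'(w)\ll Q\min(n,|\sin(Q\tau/2)|^{-1})$, so $\int|E'(w)|\,|dw|\ll QL$. Integrate by parts, using the primitive of $e^{jw/n}$. By (\ref{minor}), this part contributes $O(\cN e^{-c\ell^2})$.

\emph{The part $|\Im w|\le T$.} The function $h(x)=x^{s-1}(e^{-xw/n}-e^{-x/n})$ satisfies
$$
|h(x)|+x|h'(x)|\ll(T/n)\,x^{u/L}e^{-x/n},\qquad \int_0^\infty h(x)\,dx=\Gamma(s)n^s(w^{-s}-1).
$$
The mean value of $\theta f$ is $\vt\bar f$, where $\bar f=\int f\,d\dd$. Partial summation gives
$$
E(w)=E(1)+\bar fy(w)+O(QTL/n).
$$
Also $jw/n=w+O(PT/n)$. So we may replace the integrand by $e^{w+E(1)+\bar fy(w)}$, which is holomorphic in the cut plane.

Deform the segment into $\cH$ and the four segments joining $1\pm iT$ to $-T\pm iT$ and these points to $-T$. On those segments $y(w)=y(1\pm iT)+O(1)$, so by (\ref{minor}) the integrand there is $\ll e^{\Re w}n\cN e^{-c\ell^2}$. Their contribution is absorbed by the error term. Finally, $E(1)+\bar fy=\int f\,d(\mu_z+y\dd)$, and (\ref{lap}) gives the stated main term.
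\end{proof}

\section{Moments of $Y-\log O$}

\begin{lem}\label{mom}
Let $r\ge1$ be fixed, $z\in\cR$, $|y|\le\sqrt L$, $\mu=\mu_z+y\dd$ and $|\xi|\le P$. Then
$$
\E_\mu\Delta_\xi^P-M(z)\ll\ell\,(|y|+\omega(\xi)),\qquad
\E_\mu\bigl(\Delta^P_\xi-M(z)\bigr)^r\ll\bigl(\ell\sqrt L\,(1+\omega(\xi))\bigr)^r .
$$
\end{lem}

\begin{proof}
Let $d$ be a least common multiple of at most $2r$ prime powers $q\le P$ coprime to $k$. By Lemma~\ref{mu},
\begin{equation}\label{H}
\mu(A_d)=\frac{\lambda+O(\sqrt L)}d,\qquad |\mu|(A_d)\ll\frac Ld .
\end{equation}
We have $\E_\mu D_q=\mu(A_q)$ and $\E_\mu I_q=e^{-\mu(A_q)}$, with $\Re\mu(A_q)\ge0$. Since $\log O(\xi)\le\omega(\xi)\log P$, the first claim follows.

Up to an additive constant $\Delta^P_\xi=S+V$, where
$$
S=\sum_{q\le P}\Lambda(q)D_q,\qquad V=\sum_{q\le P,\ q\nmid O(\xi)}\chi(q)\Lambda(q)I_q .
$$
So it remains to prove that, for $a,h\le r$,
\begin{equation}\label{mixed}
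\E_\mu(S-\E_\mu S)^a(V-\E_\mu V)^h\ll(\ell\sqrt L)^{a+h}.
\end{equation}
Below, all prime powers are at most $P$ and coprime to $k$.

\emph{The case $a=0$.} Here we use only the first relation in (\ref{H}), and only for least common multiples of at most $r$ prime powers. Put $J_q=I_q-\E_\mu I_q$. We must sum $\E_\mu(J_{q_1}\cdots J_{q_h})$ with the weights $\prod\Lambda(q_i)$. For a nonempty set $K$ of indices, inclusion--exclusion and (\ref{H}) give
$$
\Bigl|\E_\mu\prod_{i\in K}I_{q_i}\Bigr|=\Bigl|\exp\Bigl(-\mu\Bigl(\bigcup_{i\in K}A_{q_i}\Bigr)\Bigr)\Bigr|
\le\exp\Bigl(-\frac{cL}{\min_{i\in K}q_i}\Bigr).
$$
Hence the tuples with some $q_i\le\sqrt L$ contribute $O(P^he^{-c\sqrt L})$. Suppose that all $q_i>\sqrt L$.

First let the $q_i$ be pairwise coprime. For $|K|\ge2$ put $q_K=\prod_{i\in K}q_i$ and
$$
a_K=\exp\bigl((-1)^{|K|}\mu(A_{q_K})\bigr)-1\ll\frac L{q_K}\le\prod_{i\in K}\frac{\sqrt L}{q_i}.
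$$
For any set $K'$ of indices,
$$
\E_\mu\prod_{i\in K'}I_{q_i}=\prod_{i\in K'}\E_\mu I_{q_i}\prod_{K\subset K',\ |K|\ge2}(1+a_K).
$$
Expand the last product and take the alternating sum over $K'$. We get
\begin{equation}\label{coprime}
\E_\mu\prod_iJ_{q_i}=\prod_i\E_\mu I_{q_i}\sum_{\mathcal G}\prod_{K\in\mathcal G}a_K\ll\prod_i\frac{\sqrt L}{q_i},
\end{equation}
where $\mathcal G$ runs over the families of sets of size at least two that cover all the indices. The last step uses $\sqrt L/q_i<1$.

In general, divide the indices into blocks $\cB$ according to the prime dividing $q_i$. Within a block, a product of functions $1-I_{q_i}$ equals the factor with the largest $q_i$. Also $\E_\mu(1-I_q)\ll\min(1,L/q)$. Therefore
$$
\prod_{i\in\cB}J_{q_i}=c_0+\sum_{i\in\cB}c_iJ_{q_i},\qquad c_i\ll1,\qquad
c_0=\E_\mu\prod_{i\in\cB}J_{q_i}\ll\frac L{\max_{i\in\cB}q_i},
$$
and $c_0=0$ if $|\cB|=1$. Now (\ref{coprime}) yields
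$$
\E_\mu\prod_iJ_{q_i}\ll\prod_{\cB}\Bigl(L^{|\cB|/2}\sum_{i\in\cB}\frac1{q_i}\Bigr).
$$
The sum of $\Lambda(q)$ over the powers $q\le P$ of one prime is at most $\log P$. So summation over a block gives $O(L^{|\cB|/2}\ell^{|\cB|})$. This proves (\ref{mixed}) for $a=0$.

\emph{The general case.} We have $S=\sum_mb_m\Lambda_P(m)$, where $\Lambda_P(m)=\sum_{q\mid m,\ q\le P}\Lambda(q)$. Let $d$ be a least common multiple of at most $r$ prime powers. Iterating the bound $\sum_{q\le P}\Lambda(q)/[d,q]\ll(\log d+\ell)/d$ and using (\ref{H}), we obtain
$$
\int_{A_d}\Lambda_P^i\,d|\mu|\ll L\ell^i/d\qquad(i\le r).
$$
For complex $\tau$ with $|\tau|=(\ell\sqrt L)^{-1}$ put $f=\sum_{i=0}^r(\tau\Lambda_P)^i/i!$ and $\mu'=f\mu$. Then
$$
\int(f-1-\tau\Lambda_P)\,d\mu\ll1,\qquad \mu'(A_d)-\mu(A_d)\ll\frac{\sqrt L}d,\qquad
\E_{\mu'}V-\E_\mu V\ll\ell\sqrt L .
$$
In particular, the case $a=0$ applies to $\mu'$. By (\ref{lap}),
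$$
e^{-\tau\E_\mu S}\,\E_\mu\Bigl((V-\E_\mu V)^h\prod_mf(m)^{b_m}\Bigr)\ll\bigl|\E_{\mu'}(V-\E_\mu V)^h\bigr|\ll(\ell\sqrt L)^h .
$$
The left side is entire in $\tau$. For $a\le r$ its $a$-th derivative at $0$ is the left side of (\ref{mixed}). Cauchy's estimate completes the proof.
\end{proof}

\chapter{The Erd\H os--Tur\'an law}

\section{Means of $O_n^s$ near the real axis}

\begin{prop}\label{near}
For every fixed $A>0$ there is a function $\Psi^*$, holomorphic on $\cR$ and real for real $z$, such that $\Psi^*=\Psi_n+O(\ell^2/L)$ on $\cR$ and
$$
\M O_n^{z/L}=e^{\Psi^*(z)}+O\bigl(L^{-A}e^{\Psi^*(u)}\bigr)\qquad(|v|\le L^{-1/4}).
$$
Moreover, $\Sigma(u)\gg L^{-C}\cN$.
\end{prop}

\begin{proof}
Let $A'$ be large, and choose $B$ so that for $P=L^B$ the error in Lemma~\ref{trunc} is $O(L^{-A'}\cN)$. By Lemma~\ref{mu}, $|M(z)|\le CL\ell$ on $\cR$. Let $|v|\le L^{-1/4}$. Then $|e^{-sM(z)}|\le L^C$ and, by Cauchy's estimate, $M(z)-M(u)\ll L^{3/4}\ell$. By Taylor's formula,
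$$
e^{-s\Delta^P_\xi}=e^{-sM(z)}\sum_{h<r}\frac{(-s)^h}{h!}\bigl(\Delta^P_\xi-M(z)\bigr)^h
+O\Bigl(L^{C-r}\,|\Delta^P_\xi-M(z)|^r\,e^{U\Delta/L+U\omega(\xi)}\Bigr).
$$
Each fixed power of $\Delta_\xi^P-M(z)$ is a linear combination of the products in Lemma~\ref{contour}, with coefficients of total size $L^{O(1)}$. So that lemma applies to it. At the real point $u$, Lemmas~\ref{contour} and~\ref{mom} give
$$
\av{(\Delta^P_\xi-M(u))^{2r}}_{n-|\xi|}\ll\cN\bigl(\ell\sqrt L\,(1+\omega(\xi))\bigr)^{2r}.
$$
By the Cauchy--Schwarz inequality and Lemmas~\ref{sing} and~\ref{upper}(ii), the Taylor remainders contribute $O(L^C(\ell L^{-1/4})^r\cN)$ to $\Sigma(z)$. Here $C$ does not depend on $r$. Taking $r$ large, we obtain $\Sigma(z)=\Sigma^*(z)+O(L^{-A'}\cN)$, where
\begin{equation}\label{star}
\Sigma^*(z)=\frac{e^{\mu_z(A_1)-sM(z)}}{2\pi in}\sum_{|\xi|\le P}W(\xi)\sum_{h<r}\frac{(-s)^h}{h!}
\int_{\cH}e^{w+y}\,\E_{\mu_z+y\dd}\bigl(\Delta^P_\xi-M(z)\bigr)^h\,dw .
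\end{equation}

The function $\Sigma^*$ is holomorphic on all of $\cR$, and it is real for real $z$ by the symmetry of $\cH$. We estimate it on $\cR$. By (\ref{y}) and Hankel's formula,
$$
\frac1{2\pi i}\int_{\cH}e^{w+y}\,dw=\frac1{\Gamma(\vt e^z)}+O(1/L).
$$
By Lemma~\ref{mom}, the terms of the inner sum with $h\ge1$ total $O((1+\omega(\xi))^r\ell^2/L)$; for $h=1$ we use the first estimate of that lemma. Since $\Re e^z>0$, we have $|\Gamma(\vt e^z)|\asymp1$. So Lemma~\ref{sing} gives
$$
\Sigma^*(z)=\frac{e^{\mu_z(A_1)-sM(z)}}{n\,\Gamma(\vt e^z)}\Bigl(\sum_\xi W(\xi)\Bigr)\bigl(1+O(\ell^2/L)\bigr).
$$
Thus $\Sigma^*$ has no zeros in $\cR$, and $\Sigma^*(u)\gg L^{-C}\cN$. Put $\Psi^*(z)=\log(\Sigma^*(z)/\Sigma^*(0))$ and take $A'\ge A+C$. Lemma~\ref{mu} shows that $\Psi^*=\Psi_n+O(\ell^2/L)$.
\end{proof}

\section{Means of $O_n^s$ far from the real axis}
In this section $P$ is much larger. For $0<m<N$ let $\mathbf a(m)$ be the pair of $P$-smooth parts of $m$ and $N-m$, that is, of their largest divisors composed of primes $p\le P$.

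\begin{lem}\label{sieve}
There is a probability distribution $\Pi$, depending only on $N$ and $P\ge2$, with the following property. For every set $I\subset(0,N)$ of $H\ge2$ consecutive integers and every function $F$ with $|F|\le1$,
$$
\frac1H\sum_{m\in I}F(\mathbf a(m))=\int F\,d\Pi+O\Bigl(\frac{\log P}{\log H}\Bigr).
$$
The implied constant is absolute.
\end{lem}

\begin{proof}
We use the fundamental lemma of the sieve \cite[Lemma 6.3]{IK} in the following form. Remove $\varrho(p)\le\min(2,p-1)$ residue classes modulo each $p\le P$ from $H'$ consecutive integers. Then, for any $D\ge P$, the number of integers left is
$$
H'\prod_{p\le P}\Bigl(1-\frac{\varrho(p)}p\Bigr)\bigl(1+O(e^{-\log D/\log P})\bigr)+O(D\log D).
$$

Let $\Pi$ be the law of $\mathbf a(m)$ when $m$ has the Haar distribution on $\prod_{p\le P}\mathbb Z_p$. We may assume that $P\le D:=H^{1/4}$. Fix $P$-smooth numbers $a,a'\le D$. The conditions $a\mid m$, $a'\mid N-m$ are either inconsistent or say that $m=m_0+[a,a']x$ with an integer $x$. The conditions $pa\nmid m$, $pa'\nmid N-m$ then exclude $\varrho(p)$ classes of $x$ modulo $p$, where $\varrho(p)\le2$ or $\varrho(p)=p$.

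If the conditions are inconsistent or some $\varrho(p)=p$, the pair $(a,a')$ does not occur and $\Pi(a,a')=0$. Otherwise $\Pi(a,a')=[a,a']^{-1}\prod_{p\le P}(1-\varrho(p)/p)$, and the frequency of $(a,a')$ in $I$ is
$$
\Pi(a,a')\bigl(1+O(\log P/\log H)\bigr)+O(H^{-3/4}\log H).
$$
The sum of these errors over $a,a'\le D$ is $O(\log P/\log H)$. Under $\Pi$ both $\log a$ and $\log a'$ have mean $O(\log P)$. So the remaining pairs have $\Pi$-measure $O(\log P/\log H)$. By subtraction, their frequency in $I$ satisfies the same bound.
\end{proof}

\begin{prop}\label{far}
If $L^{-1/4}\le|v|\le n^{1/20}$, then
$$
|\M O_n^{z/L}|\ll n^{-c\min(1,v^2)}\,\M O_n^{u/L}.
$$
\end{prop}

\begin{proof}
Put $\varepsilon=\min(1,v^2)\ge L^{-1/2}$ and $P=n^{\eta\varepsilon}$, where the small constant $\eta>0$ is chosen below. The factor $n^{-c\varepsilon}$ absorbs fixed powers of $L$, and $\Sigma(u)\gg L^{-C}\cN$. So by Lemmas~\ref{sing} and~\ref{trunc} it suffices to prove, for $|\xi|\le P$ and $j=n-|\xi|$, that
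\begin{equation}\label{goal}
\av{e^{ivY/L-s\Delta^P_\xi}}_j\ll e^{U\omega(\xi)}L^Cn^{-c\varepsilon}\cN .
\end{equation}

Normalize $\av\cdot_j$ to a probability measure and list the parts in random order. A sequence $(m_1,\dots,m_K)$ with sum $j$ then has probability proportional to $\frac1{K!}\prod w_{m_i}/m_i$. Condition on $K$ and on the sums $N_i=m_{2i-1}+m_{2i}$, $i\le K/2$. This determines $m_K$ if $K$ is odd, and the pairs become independent. A pair with sum $N$ equals $(m,N-m)$ with probability proportional to
$$
\chi(m)\chi(N-m)\bigl(m(N-m)\bigr)^{u/L-1}.
$$
The sum of these weights is $O(L/N)$. For this law put
$$
\delta(N)=\M\Bigl|\M\Bigl((m(N-m))^{iv/L}\Bigm|\mathbf a(m)\Bigr)\Bigr|
=\max_{|F|\le1}\Bigl|\M\,F(\mathbf a(m))(m(N-m))^{iv/L}\Bigr| .
$$
Now condition also on the $P$-smooth parts of all the $m_i$. This determines $\Delta_\xi^P$ and leaves the pairs independent. The conditional mean of $e^{ivY/L}$ has modulus at most $1$, so the square of its modulus is at most its modulus. The Cauchy--Schwarz inequality therefore gives
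\begin{equation}\label{cs}
\bigl|\av{e^{ivY/L-s\Delta^P_\xi}}_j\bigr|^2\le e^{2U\omega(\xi)}\av{e^{2U\Delta/L}}_j\,\Bigl\langle\prod_i\delta(N_i)\Bigr\rangle_j .
\end{equation}

We claim that $\delta(N)\le1-c\varepsilon$ for every $N\in[\sqrt n,n]$ that can occur. Let $\varrho$ be the density of the $m$ with $\chi(m)\chi(N-m)=1$. Such $m$ exist, so $\varrho\ge1/k$. As $P\ge k$, the product $\chi(m)\chi(N-m)$ is a function of $\mathbf a(m)$, and its $\Pi$-mean is $\varrho$.

Cut the range $n^{1/4}<m\le n^{1/3}$ into intervals of length $\asymp n^{1/8}$. For $m$ and a real $x$ in the same interval,
$$
(m(N-m))^{s-1}=(Nx)^{s-1}\bigl(1+O(n^{-1/20})\bigr).
$$
Lemma~\ref{sieve} gives, for $|F|\le1$,
$$
\sum_{n^{1/4}<m\le n^{1/3}}\chi(m)\chi(N-m)F(\mathbf a(m))\bigl(m(N-m)\bigr)^{s-1}
=N^{s-1}L\Bigl(\bar F\int_{1/4}^{1/3}e^{zx}\,dx+O(\eta\varepsilon)\Bigr),
$$
where $|\bar F|\le\varrho$. In the same way, the total weight of this range is
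$$
N^{u/L-1}L\Bigl(\varrho\int_{1/4}^{1/3}e^{ux}\,dx+O(\eta\varepsilon)\Bigr).
$$
With all integrals taken over $[1/4,1/3]$,
$$
\Bigl(\int e^{ux}dx\Bigr)^2-\Bigl|\int e^{zx}dx\Bigr|^2=\iint e^{u(x+x')}\bigl(1-\cos v(x-x')\bigr)\,dx\,dx'\gg\varepsilon .
$$
If $\eta$ is small enough, the modulus of the sum therefore falls short of the total weight of the range by $\gg\varepsilon L/N$. Estimating the other $m$ trivially proves the claim.

At least $(\omega^*-1)/2$ of the sums $N_i$ are at least $\sqrt n$. Hence $\prod\delta(N_i)\ll e^{-c\varepsilon\omega^*}$. Now (\ref{goal}) follows from (\ref{cs}) and Lemma~\ref{upper}(ii),(iv).
\end{proof}

\section{Proofs}

\begin{proof}[Proof of Theorem~\ref{cum}]
On $\cR$ we have $\Psi^*=\vt L(g-1)+O(\ell)$. So each derivative of $\Psi^*$ is $O(L)$ for $|v|\le1/4$. As $\Psi^*$ is real on the real axis, $\Re\Psi^*(z)=\Psi^*(u)+O(Lv^2)$. Thus for $|v|\le L^{-1/2}$ Proposition~\ref{near} gives $\log\M O_n^{z/L}=\Psi^*(z)+O(L^{-A})$. Cauchy's estimate on a disc of radius $L^{-1/2}$ yields
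\begin{equation}\label{kap}
\kappa_r(u)/L^r=\Psi^{*(r)}(u)+O(L^{r/2-A}).
\end{equation}
On a disc of radius $1/4$ it yields $\Psi^{*(r)}(u)=\Psi_n^{(r)}(u)+O(\ell^2/L)$. Take $A=r+1$. Direct differentiation gives $\Psi_n''(0)=\vt L/3-\vt B_n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $F$ and $f$ be the distribution function and the characteristic function of $\widehat X$ under $\nu_{n,u}$. Let $f_N$ be the Fourier--Stieltjes transform of $G_N$. Since $g^{(r)}(u)>0$, Theorem~\ref{cum} gives $\kappa_2\asymp L^3$ and $\bar\kappa_r\asymp L^{1-r/2}$. The argument $t$ of $f$ corresponds to $v=tL/\sqrt{\kappa_2}$, so $|v|\asymp|t|/\sqrt L$.

Let $|v|\le L^{-1/4}$, and take $A=2N+5$. Proposition~\ref{near}, Taylor's formula for $\Psi^*$ and (\ref{kap}) give
$$
f(t)=\exp\Bigl(-\frac{t^2}2+\sum_{r=3}^{N+2}\frac{\bar\kappa_r(it)^r}{r!}+O\Bigl(\frac{|t|^{N+3}}{L^{(N+1)/2}}\Bigr)\Bigr)+O(L^{-N-3}).
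$$
All terms in the exponent after the first are $O(t^2L^{-1/4})$. By the definition of $G_N$, the function $e^{t^2/2}f_N(t)$ is the value at $\epsilon=1$ of the Taylor polynomial of degree $N$ of $\epsilon\mapsto\exp\bigl(\sum_{r=3}^{N+2}\bar\kappa_r(it)^r\epsilon^{r-2}/r!\bigr)$. Hence
$$
f(t)-f_N(t)\ll L^{-(N+1)/2}\,|t|(1+|t|)^{3N+2}e^{-t^2/4}+L^{-N-3}.
$$
For $|t|\le L^{-N-1}$ we use instead the trivial bound $f(t)-f_N(t)\ll|t|$. If $|v|\ge L^{-1/4}$ and $|t|\le n^{1/20}$, Proposition~\ref{far} gives
\begin{equation}\label{decay}
f(t)\ll e^{-c\min(t^2,L)} .
\end{equation}

Fix a smooth even function $h$ that equals $1$ on $[-1,1]$ and vanishes outside $[-2,2]$. Let $F^*$ be the convolution of $F$ with the Schwartz function whose Fourier transform is $h(t/\sqrt L)$. The estimates above give
$$
\int_{\mathbb R}\bigl|f(t)h(t/\sqrt L)-f_N(t)\bigr|\Bigl(1+\frac1{|t|}\Bigr)dt\ll L^{-(N+1)/2}.
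$$
By Fourier inversion, both $F^*-G_N$ and its derivative are $O(L^{-(N+1)/2})$.

The function $F^*$ has bounded variation, a bounded derivative and the same limits at $\pm\infty$ as $F$. So Esseen's inequality \cite[Chapter V]{P} and (\ref{decay}) give
$$
\sup|F-F^*|\ll\int_{\sqrt L\le|t|\le n^{1/20}}\frac{|f(t)|}{|t|}\,dt+n^{-1/20}\ll n^{-c}.
$$
This proves (\ref{edge}).

Finally, $(G_{N+1}-G_N)/\Phi'$ is a polynomial of degree $3N+2$ with leading coefficient $-(\bar\kappa_3/6)^{N+1}/(N+1)!$. All norms on a finite-dimensional space are equivalent, so $\sup|G_{N+1}-G_N|\gg L^{-(N+1)/2}$. Applying (\ref{edge}) with $N+1$ gives the lower bound.
\end{proof}

\begin{proof}[Proof of Corollaries~\ref{second} and~\ref{rh}]
For $u=0$, Theorem~\ref{cum} gives
$$
\sqrt{\frac{\vt L^3}{3\kappa_2}}=1+\frac{3B_n}{2L}+O\Bigl(\frac{\ell^2}{L^2}\Bigr),\quad
\bar\kappa_3=\frac{3\sqrt3}{4\sqrt{\vt L}}+O\Bigl(\frac\ell{L^{3/2}}\Bigr),\quad
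\bar\kappa_4=\frac9{5\vt L}+O\Bigl(\frac\ell{L^2}\Bigr).
$$
Insert these in Theorem~\ref{main} with $G_2=\Phi-(\frac16\bar\kappa_3H_2+\frac1{24}\bar\kappa_4H_3+\frac1{72}\bar\kappa_3^2H_5)\Phi'$. This gives (\ref{two}). The second claim of Corollary~\ref{second} follows from $B_n=\ell+O(1)$ and $\max|x\Phi'(x)|=(2\pi e)^{-1/2}$.

By (\ref{two}), the statement in Corollary~\ref{rh} means that $Z'(x)\ll x^{-1/2+\varepsilon}$ at the points $x=\vt\log n$. This clearly follows from the Riemann hypothesis. Conversely, $Z''$ is bounded on $[1,\infty)$ and the gaps between these points are $O(1/n)$, so the bound extends to all $x\ge1$. Then the function
$$
\int_1^\infty Z'(x)x^{-t}\,dx=-\sum_\rho\frac{\Gamma(1-\rho)}{t-\rho}\qquad(\Re t>1)
$$
continues holomorphically to $\Re t>1/2$. Hence no $\rho$ lies in that half-plane.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ld}]
Let $u\ge0$; the other case is symmetric. Theorem~\ref{cum} gives $x_0\ll\ell/\sqrt L$ and $t=u\sqrt{\vt g''(u)L}\,(1+O(\ell/L))$. For $u=0$ the first formula is contained in Theorem~\ref{main}. For $u>0$, a change of measure gives
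$$
p_n(a)=e^{\kappa_0(u)-uaL}\int_0^\infty te^{-ty}\,\nu_{n,u}(x_0\le\widehat X\le x_0+y)\,dy .
$$
By (\ref{edge}) the integral equals
$$
\int_0^\infty e^{-ty}G_N'(x_0+y)\,dy+O\Bigl(\frac{L^{-(N+1)/2}}{1+t}\Bigr).
$$
Its main term is $\asymp1/(1+t)$, which proves the first formula. For the second take $N=1$. Now $t\asymp\sqrt L$ and $G_1'(x)=(2\pi)^{-1/2}+O(x^2+|x|/\sqrt L)$. So the integral is $(1+O(\ell^2/L))/(t\sqrt{2\pi})$, and it remains to use Theorem~\ref{cum} with $r=0$.
\end{proof}

\chapter{Random polynomials}

A coupling of the factors of a random polynomial with the cycles of a random permutation was given in \cite{ABT}. We use a more direct one, based on the classical description of polynomials by Frobenius orbits.

\begin{proof}[Proof of Theorem~\ref{poly}]
Let the field have $Q$ elements, and let $\sigma\in S_n$ be uniform. To each cycle, of length $m$ say, attach an independent uniform element $\alpha\in\mathbb F_{Q^m}$ and the polynomial $\prod_{0\le i<m}(x-\alpha^{Q^i})$. If $\mathfrak p$ is a monic prime polynomial of degree $d\mid m$, this polynomial equals $\mathfrak p^{m/d}$ with probability $dQ^{-m}$. Let $f$ be the product of these polynomials over all cycles. For a completely multiplicative function $h$, the exponential formula gives the formal identity
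$$
\sum_nt^n\,\M h(f)=\exp\Bigl(\sum_{\mathfrak p}\sum_{i\ge1}\frac{h(\mathfrak p)^i}i\Bigl(\frac tQ\Bigr)^{i\deg\mathfrak p}\Bigr)
=\sum_{F\text{ monic}}h(F)\Bigl(\frac tQ\Bigr)^{\deg F}.
$$
The values $h(\mathfrak p)$ are free variables, so $f$ is uniform.

The number $O(f)$ is the least common multiple of the degrees of the elements $\alpha$. Hence it divides $O_n(\sigma)$. The two numbers are equal if
\begin{enumerate}
\item[(a)] for every cycle of length $m>\sqrt L$, the attached element has degree $m$;
\item[(b)] every prime power $q\le\sqrt L$ divides some cycle length $m>\sqrt L$.
\end{enumerate}
The mean number of $m$-cycles is $1/m$, and $\alpha$ lies in a proper subfield containing $\mathbb F_Q$ with probability at most $2Q^{-m/2}$. So (a) fails with probability $O(2^{-\sqrt L/2})$. By (\ref{poisson}) with $k=\theta=1$, $u=0$ and $j=n$, condition (b) fails with probability
$$
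\ll\sum_{q\le\sqrt L}\exp\Bigl(-\sum_{\sqrt L<m\le n,\ q\mid m}\frac1m\Bigr)\ll\sqrt L\,e^{-\sqrt L/2}.
$$
This proves the first claim. Further, $0\le\log O(f)\le X$, and $\M X^{2r}\ll L^{4r}$ by Theorem~\ref{cum}. By the Cauchy--Schwarz inequality the moments of order $r$ differ by $O(e^{-c\sqrt L})$, and therefore so do the cumulants.
\end{proof}

\chapter*{Conclusions}
The logarithm of the order of a random element of $S_n$ or $S_n^{(k)}$ has an Edgeworth expansion of every length $N$, with remainder of exact order $(\log n)^{-(N+1)/2}$. The same holds for the logarithm of the degree of the splitting field of a random polynomial. The true size of the remainder in Theorem~\ref{A} is $\log\log n/\log n$, and the zeros of the zeta function enter at the second correction term.

The closed formula of Theorem~\ref{cum} gives the cumulants with relative error $O(\ell^2/L^2)$. Any higher precision in powers of $L$ is given by (\ref{star}) and (\ref{kap}), which we have not simplified. We have not determined the best exponent $c$ in (\ref{edge}).

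\begin{thebibliography}{99}
\bibitem{ABT} R. Arratia, A. D. Barbour and S. Tavar\'e, On random polynomials over finite fields, \emph{Math. Proc. Cambridge Philos. Soc.} 114 (1993), 347--368.
\bibitem{BT} A. D. Barbour and S. Tavar\'e, A rate for the Erd\H os--Tur\'an law, \emph{Combin. Probab. Comput.} 3 (1994), 167--176.
\bibitem{B} A. Beker, The R\'enyi entropy of the order of a random permutation, arXiv:2605.15063.
\bibitem{ET} P. Erd\H os and P. Tur\'an, On some problems of a statistical group-theory III, \emph{Acta Math. Acad. Sci. Hungar.} 18 (1967), 309--320.
\bibitem{FMN} V. F\'eray, P.-L. M\'eliot and A. Nikeghbali, \emph{Mod-$\phi$ Convergence: Normality Zones and Precise Deviations}, Springer, 2016.
\bibitem{FS} P. Flajolet and R. Sedgewick, \emph{Analytic Combinatorics}, Cambridge University Press, 2009.
\bibitem{F} K. Ford, Cycle type of random permutations: a toolkit, \emph{Discrete Analysis} 2022:9.
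\bibitem{IK} H. Iwaniec and E. Kowalski, \emph{Analytic Number Theory}, American Mathematical Society, 2004.
\bibitem{N} J.-L. Nicolas, Distribution statistique de l'ordre d'un \'el\'ement du groupe sym\'etrique, \emph{Acta Math. Hungar.} 45 (1985), 69--84.
\bibitem{P} V. V. Petrov, \emph{Sums of Independent Random Variables}, Springer, 1975.
\bibitem{SZ} J. Storm and D. Zeindler, The order of large random permutations with cycle weights, \emph{Electron. J. Probab.} 20 (2015), no.~126, 1--34.
\bibitem{Y} A. L. Yakymiv, On the order of random permutation with cycle weights, \emph{Teor. Veroyatnost. i Primenen.} 63 (2018), 260--283.
\bibitem{Z} V. Zacharovas, \emph{Distribution of Random Variables on the Symmetric Group}, doctoral dissertation, Vilnius University, 2004; arXiv:0901.1733.
\end{thebibliography}

\end{document}
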